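\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\half}{\tfrac12}
\newcommand{\p}{\partial}
\newcommand{\tb}{\bar\theta}
\newcommand{\lb}{\bar\lambda}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\Res}{{\rm Res}\,}

\begin{document}

\begin{center}
{\LARGE\sc Regge Trajectories of the Superstring in Superspace}

\vspace{.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For the open superstring on an arbitrary Calabi-Yau background, we give a closed formula for covariant vertex operators in N=1 D=4 superspace at all mass levels. We prove that it produces each massive multiplet of superspin $Y>\alpha'M^2/2$ exactly once. This includes the leading Regge trajectory and, apart from finitely many lowest members, every trajectory parallel to it.
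\end{abstract}

\section{Introduction}

A vertex operator in superspace describes a whole multiplet without spin fields, and it keeps spacetime supersymmetry manifest in amplitudes. Few such operators are known for massive states, because the general ansatz grows quickly with the mass level.

In the four-dimensional hybrid description \cite{hybrid,BV}, Berkovits and Leite found the operator $\Pi^mV_m$ for the massive spin-2 multiplet \cite{BL}. Later covariant work has stayed at the first massive level \cite{first}. Jusinskas and Srinivasan reach all levels in flat space with DDF operators \cite{JS}, but these refer to a light-cone frame and do not separate the irreducible massive multiplets. In the pure spinor formalism, explicit covariant operators are known at the first \cite{BC} and second \cite{HM} massive levels. Whole trajectories have been constructed without manifest supersymmetry. The leading one is treated in \cite{Sch}, and the method of \cite{MS} reaches subleading ones by solving the constraints on an ansatz at each depth.

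In this paper the constraints are solved in superspace for all depths at once. The vertex operators are
\be
\Phi=\cP_O^{\alpha_1\ldots\alpha_{2s}}\,V_{\alpha_1\ldots\alpha_{2s}}(x,\theta,\tb),
\qquad \alpha'M^2=s+\ell,\qquad s>\ell-1. \label{main}
\ee
Here $V$ is an irreducible superfield of superspin $Y=s+\half$. The label $O$ is an unconstrained polynomial of weight $\ell$ in certain free fields and compactification fields, and $\cP_O$ is obtained from $O$ by a finite sum. We show that (\ref{main}) is physical, that it is never pure gauge, and that every massive multiplet with $Y>\alpha'M^2/2$ arises in this way, including those which depend on the compactification. The operator of \cite{BL} is the case $O=1$, $s=1$. Multiplets with $Y\le\alpha'M^2/2$ are not covered, and only four-dimensional covariance is manifest.

The method is to use a null spatial direction as a worldsheet coordinate. This is a variant of the DDF idea \cite{DDF}. Its closest precedents are the Pomeron operator \cite{BPST} and the DDF-dressed Reggeon operators of non-integer spin recently constructed for the bosonic string \cite{CKL}. The commuting spinors and light-cone N=2 multiplets that we use come from the twistor-like description of the superstring \cite{twistor,hybrid}. That multiplicities stabilize along trajectories is known from partition functions \cite{stable}.

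Section 2 reviews the hybrid description. Section 3 solves its N=2 constraints on a subspace of vertex operators. Section 4 puts the solutions in the form (\ref{main}) and gives examples. Section 5 proves that they are independent and complete in the stated range.

\section{Review of the Hybrid Description}

The left-moving fields are $x^{\alpha\dot\alpha}$, the fermions $\theta^\alpha,\tb^{\dot\alpha}$ with their conjugates, a chiral boson $\rho$, and an internal $c=9$ N=2 superconformal theory. As usual for a compact Calabi-Yau background, we take the internal theory to be unitary, with a unique vacuum, a discrete spectrum of finite degeneracy, integer Neveu-Schwarz (NS) charges, and spectral flow operators of charge $\pm3$. Only its NS operators appear in the hybrid description. Their weights and charges obey $h\ge|q|/2$. Right-movers and Chan-Paton factors are left implicit.

Spinor indices take the values $\pm$, with $\epsilon^{+-}=\epsilon_{+-}=1$. We absorb $\alpha'$ and factors of $i$ into the fields, so that
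\begin{gather}
x^{\alpha\dot\alpha}(z)x^{\beta\dot\beta}(0)\sim-\epsilon^{\alpha\beta}\epsilon^{\dot\alpha\dot\beta}\log z,\qquad
\Pi^{\alpha\dot\alpha}=\p x^{\alpha\dot\alpha}+\half(\theta^\alpha\p\tb^{\dot\alpha}+\tb^{\dot\alpha}\p\theta^\alpha),\\
D_\alpha=\frac{\p}{\p\theta^\alpha}+\half\tb^{\dot\alpha}\frac{\p}{\p x^{\alpha\dot\alpha}},\qquad
\bar D_{\dot\alpha}=\frac{\p}{\p\tb^{\dot\alpha}}+\half\theta^{\alpha}\frac{\p}{\p x^{\alpha\dot\alpha}}.
\end{gather}
The supercharges $Q_\alpha,\bar Q_{\dot\alpha}$ have the opposite relative signs. The exponential $e^{ik\cdot x}$ has weight $-\mu^2$, where $\mu^2=\alpha'M^2$. For any superfield $f$, the supersymmetric currents $d_\alpha,\bar d_{\dot\alpha}$ satisfy
\be
d_\alpha(z)f(0)\sim\frac{D_\alpha f}{z},\quad
d_\alpha(z)\Pi^{\beta\dot\beta}(0)\sim\frac{\delta_\alpha^\beta\p\tb^{\dot\beta}}{z},\quad
d_\alpha(z)\bar d_{\dot\alpha}(0)\sim-\frac{\epsilon_{\alpha\beta}\epsilon_{\dot\alpha\dot\beta}\Pi^{\beta\dot\beta}}{z},
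\label{ope}
\ee
together with $d_\alpha(z)d_\beta(0)\sim0$ and the barred relations.

The $c=6$ N=2 generators $(T,G,\bar G,J)$ are super-Poincar\'e invariant, and
\be
G=g\,e^{i\rho}d_-d_++G_C,\qquad
\bar G=\bar g\,e^{-i\rho}\bar d_{\dot-}\bar d_{\dot+}+\bar G_C .
\ee
The subscript $C$ refers to the internal theory, and $e^{\pm i\rho}$ has weight $-\half$ and charge $\pm1$. The constants $g,\bar g$ are chosen so that
\be
\{G_r,\bar G_{r'}\}=L_{r+r'}+\half(r-r')J_{r+r'}+(r^2-\tfrac14)\delta_{r+r',0}.
\ee
An operator $\Phi$ is called physical when all the non-negative modes annihilate it:
\be
L_n\Phi=J_n\Phi=G_r\Phi=\bar G_r\Phi=0,\qquad n\ge0,\quad r\ge\half. \label{phys}
\ee

We shall use the following facts from \cite{hybrid,BV}. Let $J^{++}$ be the charge-2 exponential obtained by bosonizing $J$, and let $\tilde G=[J_0^{++},\bar G]$. In RNS variables, $G_{-1/2}$ is the BRST charge and $\tilde G_{-1/2}$ is $\eta_0$. A physical $\Phi$ is annihilated by $\tilde G_{1/2}$, and $\eta_0\Phi$ is BRST closed with ghost number one. Picture changing is the isomorphism $\eta_0\Phi\to G_{-1/2}\Phi$ of the BRST cohomology. We write $[\Phi]$ for the RNS state obtained after all pictures are identified. If $\Phi$ has a definite picture, then
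\be
[\Phi]=0\quad\Longleftrightarrow\quad \Phi=G_{-1/2}\Lambda+\tilde G_{-1/2}\tilde\Lambda . \label{gauge}
\ee

The integrated form of a physical operator $\Phi'$ is
\be
S_{\Phi'}=\Res\,(G_{-1/2}\bar G_{-1/2}\Phi')(z),
\ee
where Res is the coefficient of $z^{-1}$. It (anti)commutes with the N=2 generators and with $\tilde G$. It therefore maps physical operators to physical operators, and $[\Phi]=0$ implies $[S_{\Phi'}\Phi]=0$.

\section{Solution of the N=2 Constraints}

\subsection{A set of free fields}

Let $x_{L,R}^{\alpha\dot\alpha}=x^{\alpha\dot\alpha}\pm\half\theta^\alpha\tb^{\dot\alpha}$, so that $\bar Dx_L=Dx_R=0$. From now on we abbreviate
\be
\theta=\theta^+,\quad \tb=\tb^{\dot+},\quad \Pi=\Pi^{+\dot+},\quad
y=x_L^{+\dot-},\quad \bar y=x_R^{-\dot+}.
\ee
Any function $f$ of $\theta,\tb,y,\bar y,x^{+\dot+}$ obeys $D_-f=\bar D_{\dot-}f=0$. It has no singularity with $d_-$ or $\bar d_{\dot-}$, and so
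\be
G(z)f(0)\sim\frac{\lambda D_+f}{z},\quad
\bar G(z)f(0)\sim\frac{\lb\bar D_{\dot+}f}{z},\quad
\lambda=g\,e^{i\rho}d_-,\quad \lb=\bar g\,e^{-i\rho}\bar d_{\dot-}. \label{Gf}
\ee
Thus $\theta$ and $y$ transform as chiral N=2 primaries of zero weight and charge, with partners $\lambda$ and $\psi=\lambda\tb^{\dot-}$. Likewise $\tb$ and $\bar y$ are antichiral, with partners $\lb$ and $\bar\psi=\lb\theta^-$.

The four partners have regular OPE's with every $f$. Acting on these regular OPE's with $G_{-1/2}$ and $\bar G_{-1/2}$ determines the OPE's among the partners. For example, $\bar G_{-1/2}$ turns $\psi(z)\bar y(0)\sim0$ into $\psi(z)\bar\psi(0)\sim\p y(z)\bar y(0)$. The only singular OPE's among the eight fields are therefore
\be
y(z)\bar y(0)\sim\log z,\qquad \psi(z)\bar\psi(0)\sim\frac1z .
\ee
In particular, $\theta,\tb,\lambda,\lb$ can be multiplied like classical fields. Acting with $\bar G_{-1/2}$ on $G_{-1/2}x_L^{+\dot+}=\lambda\tb$ and using $\p x_L^{+\dot+}=\Pi+\p\theta\,\tb$ gives
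\be
\lambda\lb=\Pi. \label{twistor}
\ee

Let $\cM$ be the space spanned by the operators
\be
\cO=O\,e_k,\qquad e_k=e^{\kappa y+\bar\kappa\bar y},\qquad \mu^2=-\kappa\bar\kappa,
\ee
where $O$ is a normal-ordered polynomial in $\p y,\p\bar y,\psi,\bar\psi$ and their derivatives, with internal operators as coefficients. We denote the weight and charge of $O$ by $\ell$ and $q$, so that $\ell\ge|q|/2$. The space $\cM$ carries the $c=12$ N=2 algebra
\begin{gather}
G^\cM=\psi\p\bar y+G_C,\qquad \bar G^\cM=\bar\psi\p y+\bar G_C,\qquad J^\cM=\psi\bar\psi+J_C,\nonumber\\
T^\cM=\p y\p\bar y+\half(\p\psi\,\bar\psi+\p\bar\psi\,\psi)+T_C. \label{free}
\end{gather}

We look for vertex operators of the form
\be
\Phi=\theta\tb\,R,\qquad R\in\cA_+\otimes\cM, \label{ansatz}
\ee
where $\cA_+$ is the algebra of polynomials in the Taylor coefficients of
\be
\theta(z)=\sum_{n\ge1}\theta_nz^n,\qquad \lambda(z)=\sum_{n\ge0}\lambda_nz^n
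\ee
and of $\tb(z),\lb(z)$. The constant terms of $\theta(z)$ and $\tb(z)$ are omitted because the prefactor kills them. We write $\cA$ for the larger algebra in which $\lambda_0$ and $\lb_0$ are inverted.

The modes in (\ref{phys}) commute with the prefactor. They act on $\cA_+$ as derivations and on $\cM$ as the modes of (\ref{free}). Indeed, by (\ref{Gf}) the full generators and those of (\ref{free}) have the same OPE's with $y,\bar y,\psi,\bar\psi$, and $e_k$ is a neutral primary of weight $-\mu^2$ for both.

\subsection{The formula}

Consider a combination of the modes in (\ref{phys}) with coefficients in $\cA$, placed on the left:
\be
\delta=\Res\,(vT+wJ+\xi G+\bar\xi\bar G). \label{delta}
\ee
Here $v,w,\xi,\bar\xi$ are power series in $z$ with $v(0)=\xi(0)=\bar\xi(0)=0$. The action on $\cA$ is
\begin{align}
\delta\theta&=v\p\theta+\xi\lambda,&
\delta\lambda&=v\p\lambda+(\half\p v+w)\lambda+\bar\xi\p\theta,\nonumber\\
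\delta\tb&=v\p\tb+\bar\xi\lb,&
\delta\lb&=v\p\lb+(\half\p v-w)\lb+\xi\p\tb. \label{var}
\end{align}
These equations imply
\be
\p(v\lambda\lb)=\delta(\lambda\lb)-\delta\theta\,\p\tb-\delta\tb\,\p\theta .
\ee
So the four variations determine $v$, and then $\xi,\bar\xi,w$, uniquely.

Let $\Delta$ be the operator (\ref{delta}) that multiplies each of $\theta,\tb,\lambda,\lb$ by $\half$. Its parameters are
\begin{gather}
v=\frac1{\lambda\lb}\int_0^z\!dz'\,(\lambda\lb-\half\theta\p\tb-\half\tb\p\theta),\qquad
\xi=\frac{\half\theta-v\p\theta}{\lambda},\qquad
\bar\xi=\frac{\half\tb-v\p\tb}{\lb},\nonumber\\
w=\frac{v\p\lb+\xi\p\tb}{2\lb}-\frac{v\p\lambda+\bar\xi\p\theta}{2\lambda}. \label{par}
\end{gather}
On $\cA\otimes\cM$, $\Delta$ commutes with every mode $X$ in (\ref{phys}). To see this, note that these modes close without central terms, so $[X,\Delta]$ is again of the form (\ref{delta}). It vanishes on $\cA$, since $X$ acts linearly on the generators of $\cA$ while $\Delta$ rescales them all equally. By uniqueness its parameters are zero.

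Since $v=z+O(z^2)$ and $w(0)=0$, we can write
\be
\Delta=L_0-E+K,\qquad
K=\Res\big[(v-z)T^\cM+wJ^\cM+\xi G^\cM+\bar\xi\bar G^\cM\big]. \label{K}
\ee
Here $E\ge0$ is the grading of $\cA$ that counts $n$ for $\lambda_n,\lb_n$ and $n-\half$ for $\theta_n,\tb_n$. The operator $K$ contains only positive modes. Each of its terms lowers the weight in $\cM$ and raises $E$ by the same amount. It commutes with $L_0$ and $J_0$. By (\ref{par}) it also preserves the degree in $(\theta,\lambda)$ and the degree in $(\tb,\lb)$.

Take $\cO=Oe_k$ such that $s=\mu^2-\ell$ lies in $\half q+\mathbb Z$, and define
\be
\boxed{\ \Phi(\cO)=\theta\tb\,R,\qquad
R=\sum_{0\le i\le2\ell}(E^{-1}K)^i\ \lambda_0^{\,s-q/2}\,\lb_0^{\,s+q/2}\,\cO .\ } \label{sol}
\ee
Higher powers of $E^{-1}K$ give zero. We extend the definition linearly to sums of such $\cO$.

By construction $L_0R=J_0R=0$ and $ER=KR$, so $\Delta R=0$. If $X$ is a mode of index $r>0$, then $\Delta XR=0$ and $L_0XR=-rXR$. Hence
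\be
(E+r-K)\,XR=0 .
\ee
Since $K$ raises $E$, the component of $XR$ with the lowest $E$ must vanish. Therefore $XR=0$, and $R$ satisfies all of (\ref{phys}).

Conversely, any solution of (\ref{phys}) in $\cA\otimes\cM$ has $\Delta R=0$ and hence $ER=KR$. It is determined by its $E=0$ part, in which the powers of $\lambda_0,\lb_0$ are fixed by $L_0=J_0=0$. So every solution is given by (\ref{sol}) with
\be
\cO=R\big|_{\lambda(z)=\lb(z)=1,\ \theta(z)=\tb(z)=0}\,. \label{ev}
\ee

\subsection{Absence of negative powers}

For (\ref{sol}) to be a vertex operator, $R$ must lie in $\cA_+\otimes\cM$. This holds whenever
\be
s>\ell-1. \label{range}
\ee
To prove it, evaluate $L_0-\half J_0=0$ on one monomial of $R$. The factor in $\cM$ contributes at least $-\mu^2$. The variable $\lb_0$ contributes exactly 1 and every other barred variable at least 1, so together they contribute at least their degree $s+\half q$. The variable $\lambda_0$ contributes 0 and every other unbarred variable at least 1. There are therefore at most $\mu^2-s-\half q=\ell-\half q$ of the latter. The unbarred degree is $s-\half q$, so the power of $\lambda_0$ is an integer not less than $s-\ell>-1$. The same argument with $L_0+\half J_0$ applies to $\lb_0$. It also follows that $s\ge|q|/2$.

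We shall need to know that a nonzero $R$ in (\ref{ansatz}) gives a nonzero operator. By contracting with $\p y,\p\bar y,\psi,\bar\psi$, any relation can be reduced to $\theta\tb\,a\,e_k=0$ with $0\ne a\in\cA_+$. Such elements $a$ form an ideal preserved by the modes in (\ref{phys}). One of lowest weight and definite charge is killed by the positive modes, so it has $Ea=(L_0-\Delta)a=0$ and is a monomial in $\lambda_0,\lb_0$. By (\ref{twistor}) the ideal then contains a power of $\Pi$. This is impossible, since $\theta\tb\,\Pi^ne_k=\theta\tb(\p x^{+\dot+})^ne^{ik\cdot x}\ne0$. Consequently, every physical operator of the form (\ref{ansatz}) is determined by its value (\ref{ev}).

\section{Vertex Operators for the Regge Trajectories}

\subsection{Covariant form}

Let $\mu>0$ and go to the rest frame $\kappa=-\bar\kappa=\mu$. Rotations then act in the same way on dotted and undotted indices. Let $\Sigma_3$ assign $\pm\half$ to an upper index $\pm$, and let $\Sigma_\pm$ be the ladder operators. The fields $\theta,\tb,\lambda,\lb$ have $\Sigma_3=\half$ and the fields of $\cM$ have $\Sigma_3=0$. Hence $\Phi(\cO)$ has $\Sigma_3=s+1$.

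We call $O$ a \emph{label} if it is built only from
\be
\p^ny,\ \p^n\bar y\ \ (n\ge2),\qquad \p^n\psi,\ \p^n\bar\psi\ \ (n\ge1),\qquad \mbox{internal operators}. \label{label}
\ee
The internal operators need not be primary. For the rest of this section $O$ is a label and (\ref{range}) holds.

The top state of a massive multiplet is the one annihilated by $Q_-$, $\bar Q_{\dot-}$ and $\Sigma_+$. These generators leave $\theta,\tb,\lambda,\lb$ invariant, and their nonzero actions on $y,\bar y,\psi,\bar\psi$ are
\begin{gather}
Q_-:\ \bar y\to-\tb,\ \ \bar\psi\to\lb;\qquad\quad
\bar Q_{\dot-}:\ y\to-\theta,\ \ \psi\to\lambda;\nonumber\\
\Sigma_+:\ y\to x_L^{+\dot+},\ \ \bar y\to x_R^{+\dot+},\ \ \psi\to\lambda\tb,\ \ \bar\psi\to\lb\theta .
\end{gather}
Note that $\p x_L^{+\dot+}=\lambda\lb+\p\theta\,\tb$, $\p x_R^{+\dot+}=\lambda\lb+\p\tb\,\theta$ and $\Sigma_+e_k=\mu\theta\tb e_k$. So each generator maps $\Phi(\cO)$ to a physical operator of the form (\ref{ansatz}). The variations of $e_k$ and of the fields (\ref{label}) all vanish under the substitution (\ref{ev}). Therefore
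\be
Q_-\Phi(\cO)=\bar Q_{\dot-}\Phi(\cO)=\Sigma_+\Phi(\cO)=0. \label{top}
\ee

Any vertex operator has a unique expansion $\sum_I\cP_If_I$ with superfield coefficients $f_I$. Here the $\cP_I$ are a basis of ordered products of negative modes of $d_\alpha,\bar d_{\dot\alpha},\Pi^{\alpha\dot\alpha},\p\theta^\alpha,\p\tb^{\dot\alpha}$, multiplied by operators of the $\rho$ and internal theories. The supercharges and the zero modes of $\theta,\tb$ (anti)commute with the $\cP_I$. The operator $\Phi(\cO)$ is killed by these two zero modes and by $Q_-,\bar Q_{\dot-}$. This forces every $f_I$ to be a multiple of $\theta\tb e^{ik\cdot x}$, so
\be
\Phi(\cO)=\cP_O\ \theta\tb\,e^{ik\cdot x} \label{P}
\ee
with $\cP_O$ invariant under supersymmetry.

By (\ref{top}), $\cP_O$ is the top component of a symmetric spinor of spin $s$. The other components are given by
\be
u_{\alpha_1}\cdots u_{\alpha_{2s}}\cP_O^{\alpha_1\ldots\alpha_{2s}}=e^{a\Sigma_-}\cP_O,\qquad (u_+,u_-)=(1,a).
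\ee
In a general frame, dotted indices are converted to undotted ones with $k_{\alpha\dot\alpha}/M$. We can now write the covariant vertex operator
\be
\Phi=\cP_O^{\alpha_1\ldots\alpha_{2s}}V_{\alpha_1\ldots\alpha_{2s}},\qquad
D^{\alpha_1}V_{\alpha_1\ldots\alpha_{2s}}=
k^{\alpha_1\dot\alpha}\bar D_{\dot\alpha}V_{\alpha_1\ldots\alpha_{2s}}=0, \label{cov}
\ee
where $V$ is totally symmetric and has $\alpha'M^2=s+\ell$. For $s=0$ the constraints are replaced by $D^2V=\bar D^2V=0$.

These are the standard constraints for superspin $s+\half$ \cite{BK}. Indeed, at fixed massive momentum the scalar superfields form the product of a Clifford module for $Q,\bar Q$ and one for $D,\bar D$, each with spins $\half\oplus0\oplus0$. The constraints imply $D^2V=\bar D^2V=0$, which selects the doublet of the second module. They then remove the spin $s-\half$ from $s\otimes\half$. What remains is one irreducible multiplet with spins
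\be
(s+1)\oplus(s+\half)\oplus(s+\half)\oplus s. \label{content}
\ee
Its top state has $V_{+\cdots+}=\theta\tb e^{ik\cdot x}$ as its only nonzero component. The map $V\to\Phi$ commutes with supersymmetry and rotations, and it sends this state to the physical operator (\ref{P}). By irreducibility, (\ref{cov}) is physical for every $V$ obeying the constraints.

\subsection{Examples}

With $\zeta_n=\theta_n/\lambda_0$, $\beta=\lambda_1/\lambda_0$ and their barred versions, the first terms of (\ref{K}) are
\begin{align}
K={}&-\half(\zeta_1G^\cM_{1/2}+\bar\zeta_1\bar G^\cM_{1/2})
-\half(\beta+\bar\beta)L^\cM_1-\half(\beta-\bar\beta+\zeta_1\bar\zeta_1)J^\cM_1\nonumber\\
&+\big[(\beta+\half\bar\beta)\zeta_1-\tfrac32\zeta_2\big]G^\cM_{3/2}
+\big[(\bar\beta+\half\beta)\bar\zeta_1-\tfrac32\bar\zeta_2\big]\bar G^\cM_{3/2}+\ldots
\end{align}

For $O=1$ and $\mu^2=n$, one finds $\cP_O=\Pi^n$. This is the leading trajectory,
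\be
\Phi=\Pi^{m_1}\cdots\Pi^{m_n}V_{m_1\ldots m_n},
\ee
with $V$ symmetric, traceless and transverse. For $n=1$ it gives the $8+8$ states of \cite{BL}. More generally, an internal N=2 primary $O$ of charge $q\ge0$ gives $\cP_O=\Pi^{s-q/2}\lb^qO$.

The label $O=J_C$ gives superspin $n-\half$ at each level $\mu^2=n\ge2$:
\be
\cP_O=\Pi^{n-2}\big[\Pi J_C-\tfrac32(\lb\p\lambda-\lambda\p\lb+\p\theta\p\tb)\big].
\ee

The first subleading trajectories that are independent of the compactification have $O=\p\psi$ or $\p\bar\psi$. They have superspin $n-1$ at level $\mu^2=n\ge3$. For $O=\p\bar\psi$, (\ref{sol}) gives
\be
R=\lambda_0^{n-1}\lb_0^{n-2}\big[\p\bar\psi-\zeta_1\p\bar y+(\zeta_1\bar\zeta_1-\bar\beta)\bar\psi
+\mu(\beta+\bar\beta)\zeta_1-\mu\zeta_2\big]e_k .
\ee
Equations (\ref{ope}) and (\ref{twistor}) imply $\lambda\bar\psi=\Pi\theta^-+\bar d_{\dot-}$, and so
\begin{align}
\cP_O=\Pi^{n-3}\big[&\Pi(\Pi\p\theta^--\Pi^{-\dot+}\p\theta)+\Pi\p\bar d_{\dot-}
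-(\p\Pi-\p\theta\p\tb)\bar d_{\dot-}\nonumber\\
&+\mu(\p\Pi\,\p\theta-\half\Pi\p^2\theta)\big]. \label{ex}
\end{align}

This result can be checked directly with (\ref{ope}). The state (\ref{P}) is killed by the non-negative modes of $d_-$ and $\bar d_{\dot-}$ and by the positive modes of $d_+$. The only positive mode of $\bar d_{\dot+}$ that acts turns the bracket into $-2\p\theta\,\bar d_{\dot-}$, which vanishes when multiplied by $\bar d_{\dot-}$. So $G$ and $\bar G$ have at most simple poles. For $n=2$, where $s=\ell-1$, (\ref{ex}) contains $1/\Pi$. The strict inequality in (\ref{range}) is therefore needed.

\section{Identification with the Physical Spectrum}

\subsection{Independence}

Fix $\mu$ and $s$ obeying (\ref{range}), and let $O\ne0$ be a label of weight $\ell$. It may be a sum of terms with different charges $q\equiv2s$ mod 2, which lie in different pictures. We show that $[\Phi(\cO)]\ne0$ by finding a nonzero coupling to the leading trajectory.

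For any two vertex operators of the type (\ref{sol}),
\be
S_{\Phi(\cO')}\,\Phi(\cO)=-\Phi\big(\Res\cO'(z)\,\cO(0)\big). \label{cubic}
\ee
Indeed, $G_{-1/2}\bar G_{-1/2}(\theta\tb R')$ equals $-\lambda\lb R'$ plus terms proportional to $\theta$ or $\tb$. In its product with $\Phi(\cO)$, the fields $\theta,\tb,\lambda,\lb$ are simply Taylor expanded. The left side of (\ref{cubic}) is thus a physical operator of the form (\ref{ansatz}), and its value (\ref{ev}) is $-\Res\cO'(z)\cO(0)$.

Write $O=\sum_io_iu_i$. The $o_i$ are independent polynomials in $\p^ny,\p^n\bar y$ with $n\ge2$, and the $u_i\ne0$ are built from the fermions and internal fields. The two-point function of the latter theory is non-degenerate. So there is an operator $u'$, of definite weight and of definite charge $q'$, such that
\be
o=\sum_i\langle u'(1)u_i(0)\rangle\,o_i\ne0 .
\ee
Choose
\be
\cO'=u'\prod_{i=1}^r\frac{\p^{m_i}y_i}{(m_i-1)!}\ e^{\kappa'y+\bar\kappa'\bar y},\qquad
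\mu(\bar\kappa'-\kappa')=\ell+\ell'-1, \label{probe}
\ee
where each $y_i$ is $y$ or $\bar y$, and $\ell'$ is the weight of the factors in front of the exponential. Set $m_i=\tau a_i$ with positive integers $a_i$ and a large integer $\tau$. Then $\ell'$ grows like $\tau$, and
\be
s'=\frac{(\ell+\ell'-1)^2}{4\mu^2}-\frac{(\kappa'+\bar\kappa')^2}{4}-\ell' .
\ee
We choose $0\le\kappa'+\bar\kappa'<2$ so that $s'\in\half q'+\mathbb Z$. Since $s'$ grows like $\tau^2$, it obeys (\ref{range}) for large $\tau$, and $\Phi(\cO')$ is a physical vertex operator.

The momentum condition in (\ref{probe}) makes the fully contracted term of $\cO'(z)\cO(0)$ proportional to $1/z$. All other terms are less singular. Hence
\be
\Res\cO'(z)\cO(0)=c\,e_{k+k'},
\ee
where $c$ is the sum of the complete contractions of $o\,e_k$ with the bosonic part of (\ref{probe}).

Up to the common sign $\prod_i(-1)^{m_i-1}$, there are three kinds of contraction. A factor of $o$ with $n$ derivatives, contracted with the $i$-th factor of (\ref{probe}), gives $m_i(m_i+1)\cdots(m_i+n-1)$, which is of order $\tau^n$. The same factor contracted with the exponential in (\ref{probe}) gives $O(\tau)$, which is of lower order because $n\ge2$. A factor of (\ref{probe}) contracted with $e_k$ gives $\pm\mu$.

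If $o$ is a constant, take $r=1$, so that $c=\pm\mu o\ne0$. Otherwise, let $p$ be the largest total number of derivatives in a monomial of $o$. Among the monomials with $p$ derivatives, pick one with the fewest factors. Let $r$ be its number of factors, and let the $y_i$ be the fields conjugate to them.

A term of order $\tau^p$ in $c$ needs a monomial with $p$ derivatives, all of whose factors are contracted with the $\p^{m_i}y_i$. By minimality of $r$, such a monomial has the same numbers of $y$'s and $\bar y$'s as the chosen one. It contributes its coefficient times $a_1^{n_1}\cdots a_r^{n_r}$, symmetrized separately over the $y$'s and the $\bar y$'s. Distinct monomials give independent polynomials in the $a_i$. We can therefore choose the $a_i$ so that $c\ne0$ for large $\tau$.

By (\ref{cubic}), $S_{\Phi(\cO')}\Phi(\cO)$ is then a nonzero multiple of
\be
\Phi''=\theta\tb\,\Pi^ne^{i(k+k')\cdot x},\qquad n=s+s'+1,
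\ee
which has a definite picture. Exchanging $+$ and $-$ in section 3 shows that
\be
\Psi=\theta^-\tb^{\dot-}(\Pi^{-\dot-})^ne^{-i(k+k')\cdot x}
\ee
is also physical. It is killed by $G_{1/2},\bar G_{1/2},\tilde G_{1/2}$, so it has zero two-point function with the images of $G_{-1/2},\bar G_{-1/2},\tilde G_{-1/2}$. But $\langle\Psi\,\Phi''\rangle\propto n!\ne0$, since the four $\theta$'s saturate the zero modes and the $\Pi$'s reduce to $\p x$'s. By (\ref{gauge}), $[\Phi'']\ne0$, and therefore $[\Phi(\cO)]\ne0$. The same pairing shows that $\Phi(\cO)$ is not of the form $G_{-1/2}\Lambda+\bar G_{-1/2}\bar\Lambda$ used in \cite{BL}.

Independent labels thus give independent top states in the physical spectrum.

\subsection{Counting of multiplets}

It remains to compare the number of labels with the number of multiplets. By the no-ghost theorem, the physical states are counted by the light-cone RNS spectrum \cite{Pol}. Bosonize the two transverse fermions and $J_C$, and call their charges $j_F\in\half\mathbb Z$ and $q_C$. By spectral flow, the remaining neutral part of the internal theory depends only on $-2q_C$ mod 3, in both the NS and Ramond sectors. The GSO projection keeps $j_F+q_C$ odd, and it is solved by
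\be
j_F=1+\half(q_1+q_2),\qquad q_C=\half(3q_1-q_2),\qquad q_1,q_2\in\mathbb Z .
\ee
Then $-2q_C\equiv q_2$ mod 3, and the contribution of the charges to $\mu^2$ is
\be
\half j_F^2+\tfrac16q_C^2-\half=\half q_1^2+\tfrac16q_2^2+\half(q_1+q_2).
\ee
This is the usual passage to light-cone Green-Schwarz variables. Apart from the two transverse bosons, a state is now an NS state of one complex fermion of charge $q_1$, times an internal NS state of charge $q_2$. If its total weight is $h$ and $q=q_1+q_2$, it contributes $h+\half q$ to $\mu^2$ and $1+\half q$ to the helicity.

For a state of total helicity $j$, define $\ell=\mu^2+1-j$. The fermionic and internal part contributes $h$ to $\ell$. A bosonic oscillator $a^\pm_{-n}$ of helicity $\pm1$ contributes $n\mp1$. Fix everything except the occupation number of $a^+_{-1}$. To reach helicity $j$, this number must be
\be
j-1-\half q-n_++n_-\ \ge\ j-1-\ell .
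\ee
Here $n_+$ counts the $a^+_{-n}$ with $n\ge2$, $n_-$ counts all the $a^-_{-n}$, and we used $\ell\ge h+n_+\ge\half q+n_+$. If $\ell<j$, the occupation number is a non-negative integer exactly when $q\equiv2j$ mod 2. Introduce $\sigma$ with $\sigma^2=1$. For $\ell<j$, the number ${\cal N}(j)$ of states with helicity $j$ at the given mass is then the coefficient of $t^\ell\sigma^{2j}$ in
\be
F=\frac{\prod_{n\ge1}(1+\sigma t^{n-1/2})^2}{(1-t)\prod_{n\ge2}(1-t^n)^2}\ {\rm Tr}_C\,t^{L_0}\sigma^{J_0}.
\ee

Let $\nu(j)$ be the number of multiplets at this mass with highest spin $j$. Counting the representations of spin $j\ge\half$ with (\ref{content}) gives
\be
{\cal N}(j)-{\cal N}(j+1)=\nu(j)+2\nu(j+\half)+\nu(j+1).
\ee
The inequality $\ell<j$ persists when $j$ increases, so this recursion can be solved downwards from large $j$. For $\ell<j$, $\nu(j)$ is the coefficient of $t^\ell\sigma^{2j}$ in
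\be
\frac{1-t}{(1+\sigma t^{1/2})^2}\,F=
\prod_{n\ge2}\left(\frac{1+\sigma t^{n-1/2}}{1-t^n}\right)^{2}{\rm Tr}_C\,t^{L_0}\sigma^{J_0}.
\ee
The right side is the generating function of the labels (\ref{label}). With $j=s+1$, the condition $\ell<j$ is the condition (\ref{range}), and both are equivalent to $s+\half>\half\mu^2$.

So in this range there are as many multiplets as independent labels. As $O$ runs over a basis of labels and $s\in\half q+\mathbb Z$ runs over (\ref{range}), the operators (\ref{cov}) describe each massive multiplet of superspin $Y>\alpha'M^2/2$ exactly once.

\begin{thebibliography}{99}

\bibitem{hybrid} N. Berkovits, Nucl. Phys. B431 (1994) 258, hep-th/9404162; ``A New Description of the Superstring'', hep-th/9604123.

\bibitem{BV} N. Berkovits and C. Vafa, Nucl. Phys. B433 (1995) 123, hep-th/9407190.

\bibitem{BL} N. Berkovits and M. M. Leite, Phys. Lett. B415 (1997) 144, hep-th/9709148.

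\bibitem{first} N. Berkovits and M. M. Leite, hep-th/9812153; K. Benakli, N. Berkovits, C. A. Daniel and M. Lize, JHEP 12 (2021) 112, arXiv:2110.07623.

\bibitem{JS} R. L. Jusinskas and A. Srinivasan, ``Four-dimensional spectrum generating algebra for the superstring'', arXiv:2507.22973.

\bibitem{BC} N. Berkovits and O. Chand\'\i a, ``Massive Superstring Vertex Operator in D=10 Superspace'', hep-th/0204121.

\bibitem{HM} C. Huang and C. R. Mafra, ``A spectrum-first construction of the second massive open-string vertex in the pure spinor formalism'', arXiv:2611.37702.

\bibitem{Sch} O. Schlotterer, ``Higher Spin Scattering in Superstring Theory'', arXiv:1011.1235.

\bibitem{MS} C. Markou and E. Skvortsov, ``An excursion into the string spectrum'', arXiv:2309.15988; T. Basile and C. Markou, ``On the deep superstring spectrum'', arXiv:2405.18467.

\bibitem{DDF} E. Del Giudice, P. Di Vecchia and S. Fubini, Ann. Phys. 70 (1972) 378.

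\bibitem{BPST} R. C. Brower, J. Polchinski, M. J. Strassler and C.-I Tan, ``The Pomeron and Gauge/String Duality'', hep-th/0603115.

\bibitem{CKL} C. Cantoni, S. Komatsu and J. H. Lee, ``Stringy Reggeons and High Energy Scattering'', arXiv:2612.19011.

\bibitem{twistor} N. Berkovits, ``Calculation of Green-Schwarz Superstring Amplitudes Using the N=2 Twistor-String Formalism'', hep-th/9208035.

\bibitem{stable} T. L. Curtright and C. B. Thorn, Nucl. Phys. B274 (1986) 520; D. L\"ust, N. Mekareeya, O. Schlotterer and A. Thomson, Nucl. Phys. B876 (2013) 55, arXiv:1211.1018.

\bibitem{BK} I. L. Buchbinder and S. M. Kuzenko, \emph{Ideas and Methods of Supersymmetry and Supergravity}, IOP Publishing, 1998.

\bibitem{Pol} J. Polchinski, \emph{String Theory}, Vol. 2, Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
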